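\documentclass[12pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\U}{\mathbf U}
\newcommand{\B}{\mathbf B}
\newcommand{\I}{\mathbf I}
\newcommand{\Ins}{\mathbf I_{\mathrm{ns}}}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathcal S}
\newcommand{\HH}{\mathcal H}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ad}{\operatorname{ad}}

\title{Dynamical symmetries for matrix spherical functions of quantum symmetric pairs}
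\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textsc{Abstract.} We study spherical functions of quantum symmetric pairs of finite type that transform under two arbitrary integrable modules. For all parameters, we show that their restrictions to the quantum torus are invariant under a dynamical action of the relative Weyl group. For balanced parameters, we show that restriction is an isomorphism onto the invariant Laurent polynomials.
\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Background}
A spherical function on a compact symmetric space is determined by its restriction to a torus, and this restriction is equivariant for the relative Weyl group $W^\Sigma$. The classical proof conjugates by elements of the fixed point group, and it does not carry over to quantum symmetric pairs. Letzter proved by other means that quantum zonal spherical functions restrict, after a translation, to $W^\Sigma$-invariants \cite{Let03}. She then related them to Macdonald polynomials \cite{Let04}. Meereboer extended the invariance to characters \cite{Mee24}. Given a coideal subalgebra $\B$ with balanced parameter and a character $\chi$, he constructs a second coideal subalgebra $\B^\chi$ with a character $\chi'$, such that restriction maps the $(\chi',\chi)$-spherical functions into the $W^\Sigma$-invariants.

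The scalar case has since been worked out in detail. Spherical functions for characters are identified with Macdonald--Koornwinder polynomials in \cite{Mee25}. Schl\"osser allows different parameters and characters on the two sides \cite{Sch26}; for type $\mathsf{FII}$ see \cite{Han26}. Modules of higher dimension are treated by Meereboer and Schl\"osser \cite{MS25}. They prove that restriction to the Cartan part is injective. For multiplicity free modules they expand spherical functions over the zonal ones and obtain vector valued orthogonal polynomials. To our knowledge, for general modules neither a Weyl group symmetry of the restrictions nor a description of the image has been given.

A model is provided by functions that are equivariant for conjugation. For a reductive group, the restrictions of such functions are characterized by Weyl group invariance together with divisibility conditions \cite{KNV11,Bal11}. Balagovi\'c proved the quantum version \cite{Bal11}, in which the Weyl group acts through the dynamical operators of Etingof and Varchenko \cite{EV02}. We prove a restriction theorem of this kind for every Satake diagram of finite type.

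\subsection{The basic idea}
A spherical function attached to a simple module $L(\lambda)$ is determined by the leading coefficient of its restriction. The possible leading coefficients are cut out by one condition for each simple root, so everything reduces to rank one. In rank one, the spherical functions form a free module over the zonal ones. A basis gives a square matrix $G$, and we let the reflection $r$ act by $f\mapsto G\,r(G)^{-1}r(f)$.

The main work is to show that each invariant is a restriction. This holds if $\det G$ and $r(\det G)$ have no common zero. We separate the zeros by a non-archimedean absolute value with $|q|>1$. For large $\lambda$, the lowest terms of any spherical function approach those of a zonal one, and the latter are computed modulo $q^{-1}$ by crystal bases. It follows that all zeros of $\det G$ lie strictly outside the unit circle.

\subsection{Results}
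Let $\B,\B'\subset\U$ be coideal subalgebras for the same Satake diagram. Let $V$ and $V'$ be integrable modules over $\B$ and $\B'$ (Definition \ref{def:int}). They need not be simple, semisimple or multiplicity free. Let $\Sph$ be the space of spherical functions $\Phi:\U\to\Hom(V,V')$, so that $\Phi(b'xb)=b'\Phi(x)b$.

Restriction to the quantum torus $A$ is a map $\Res:\Sph\to\HH$. Here $\HH$ consists of the Laurent polynomials on $A$ with values in $H=\Hom_{\U_\bullet}(V,V')$ that satisfy a parity condition, see \eqref{eq:HH}. The map $\Res$ includes a translation, which depends only on the parameters and generalizes Letzter's $\rho$-shift. For a white node $i$, let $\Sph_{J_i}$ be the space of spherical functions of the corresponding rank one Levi subalgebra.

\begin{theorem}[Theorem \ref{thm:red}]
For all parameters, $\Res$ is injective and $\Res\Sph=\bigcap_{i\in\I_\circ}\Res\Sph_{J_i}$.
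\end{theorem}

The second result is the symmetry. Let $\K$ be the field of rational functions on $A$.

\begin{theorem}[Theorem \ref{thm:inv}]\label{thm:B}
For all parameters, there are unique operators $\Gamma_w\in \mathrm{GL}_\K(\K\otimes H)$, $w\in W^\Sigma$, such that
\[ f=\Gamma_w\,w(f)\qquad\text{for all } f\in\Res\Sph .\]
The formula $w\star f=\Gamma_w\,w(f)$ defines an action of $W^\Sigma$. For a simple reflection $r_i$, the operator $\Gamma_{r_i}$ is computed in rank one and is a rational function of the single variable $e^{\tilde\alpha_i}$.
\end{theorem}

Our main theorem is the converse.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:C}
If the parameters of $\B$ and $\B'$ are balanced, then restriction is an isomorphism
\[\Res:\Sph\xrightarrow{\ \sim\ }\{f\in\HH:\ w\star f=f\text{ for all }w\in W^\Sigma\}.\]
\end{theorem}

No divisibility conditions appear in Theorem \ref{thm:C}. The corresponding statement is false at $q=1$, and it is false for some non-balanced parameters (Remark \ref{rem:sharp}).

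We compute $\Gamma_{r_i}$ in closed form for all characters, and for all modules of split pairs with balanced parameters. For the pairs $(\chi',\chi)$ of \cite{Mee24} it equals $1$, so the main theorem of that paper is a special case of Theorem \ref{thm:B}. In the remaining cases $\Gamma_{r_i}$ is given by finitely many rank one spherical functions, and we do not obtain a product formula.

\subsection{Organization}
Sections \ref{sec:qg} and \ref{sec:qsp} collect what we need about quantum groups and coideal subalgebras. Section \ref{sec:sph} determines the leading coefficients and proves the reduction to rank one. Section \ref{sec:inv} constructs the action and proves the main theorem. It ends with explicit formulas and the comparison with \cite{Mee24}.

\section{Quantum groups and contravariant forms}\label{sec:qg}
\subsection{Quantum groups}
Let $\mathfrak g$ be a complex semisimple Lie algebra with simple roots $\alpha_j$ and fundamental weights $\omega_j$, $j\in\I$. Let $X$ be its weight lattice, and write $\lambda(j)=\langle\alpha_j^\vee,\lambda\rangle$. Let $\F$ be the algebraic closure of $\mathbb Q(q)$. The $\F$-algebra $\U=\U_q(\mathfrak g)$ has generators $E_j,F_j,K_h$, with $h$ in the coroot lattice, as in \cite{Lus}. With symmetrizing integers $d_j$ we put $q_j=q^{d_j}$ and $K_j=K_{d_j\alpha_j^\vee}$. The coproduct is
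\[\Delta(E_j)=E_j\otimes1+K_j\otimes E_j,\qquad \Delta(F_j)=F_j\otimes K_j^{-1}+1\otimes F_j .\]
An element $t$ of the torus $\T=\Hom(X,\F^\times)$ acts on vectors of weight $\nu$ by the scalar $t^\nu$. Hence matrix coefficients can be evaluated on products of elements of $\U$ and $\T$.

For $J\subset\I$, let $\U_J$ be generated by all $K_h$ and by the $E_j,F_j$ with $j\in J$. Let $w_J$ be the longest element of its Weyl group. A weight $\lambda\in X$ is \emph{$J$-dominant} if $\lambda(j)\geq0$ for $j\in J$. In this case the simple module $L_J(\lambda)$ is the quotient of the Verma module $M_J(\lambda)$ by the submodule generated by the singular vectors $F_j^{\lambda(j)+1}v_\lambda$, $j\in J$. We omit the subscript when $J=\I$.

\subsection{Contravariant forms and crystal bases}\label{sec:form}
Fix a non-archimedean absolute value on $\F$ that is trivial on $\mathbb Q$ and has $|q|>1$. Limits are taken in the completion of $\F$.

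Let $\wp$ be the anti-involution with $\wp(E_j)=q_jK_jF_j$, $\wp(F_j)=q_jK_j^{-1}E_j$ and $\wp(K_h)=K_h$. The module $L_J(\lambda)$ has a unique symmetric form with $(v_\lambda,v_\lambda)=1$ and $(xy,y')=(y,\wp(x)y')$ for $x\in\U_J$. Since $\wp$ is a coalgebra map, products of such forms are contravariant on tensor products. An $\mathfrak{sl}_2$ computation gives
\begin{equation}\label{eq:extremal}
(F_j^{(n)}y,F_j^{(n)}y)=(y,y)\qquad\text{if }E_jy=0\text{ and }K_jy=q_j^ny,
\end{equation}
and likewise for lowest weight vectors. In particular, the highest and lowest canonical basis vectors $v_\pm$ satisfy $(v_\pm,v_\pm)=1$.

The nonzero vectors $bv_\lambda$, with $b$ in the canonical basis of $\U_J^-$, form a basis whose Gram matrix lies in $1+q^{-1}\mathrm{Mat}(\Z[q^{-1}])$ \cite[19.3.3]{Lus}. The same holds for $\U_J^+$ and $v_-$, because $\wp$ commutes with the Chevalley involution. Let $\|\cdot\|$ be the maximum norm in the canonical basis, or in products of canonical bases. Its unit ball is the crystal lattice at $q=\infty$, extended to the valuation ring. If $y_1,\dots,y_k$ span the unit ball of a weight space, then on that space
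\begin{equation}\label{eq:norm}
\|y\|=\max_l|(y,y_l)| .
\end{equation}
On a one-dimensional weight space we have $\|y\|^2=|(y,y)|$. We write $y\equiv y'$ if $\|y-y'\|<1$. For Laurent polynomials and power series, $\equiv$ is meant coefficient by coefficient.

\begin{lem}\label{lem:crystal}
Let $\dim L_J(\mu)>1$, and let $\Pi$ be the projection of $L_J(\mu)^{\otimes n}$ onto its summand $L_J(n\mu)$. Then $\Pi$ does not increase norms. For each $0\leq k\leq n$, exactly one tensor $y=v_\pm\otimes\dots\otimes v_\pm$ with $k$ minus signs satisfies $\Pi y\equiv y$, and the others satisfy $\Pi y\equiv0$.
\end{lem}
\begin{proof}
By the tensor product and uniqueness theorems for crystal bases \cite{Kas91}, $\Pi$ preserves the crystal lattice. It induces the projection onto the span of the connected component of $v_+^{\otimes n}$. In the path model \cite{Lit95,Kas96}, this component is the set of Lakshmibai--Seshadri paths of shape $n\mu$, and $y$ is a concatenation of straight paths to $\mu$ and to $w_J\mu$. The integrality conditions hold at all multiples of $1/n$. So the concatenation is a Lakshmibai--Seshadri path precisely when its directions decrease in the Bruhat order.
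\end{proof}

\section{Quantum symmetric pairs and their modules}\label{sec:qsp}
\subsection{Quantum symmetric pairs}
Let $(\I,\I_\bullet,\tau)$ be a Satake diagram with $\I_\circ=\I\setminus\I_\bullet\neq\emptyset$. Put $w_\bullet=w_{\I_\bullet}$ and $\Theta=-w_\bullet\tau$. Let $\Ins$ be the set of $i\in\I_\circ$ that are fixed by $\tau$ and not joined to $\I_\bullet$. Equivalently, $\Theta\alpha_i=-\alpha_i$. Set
\[\breve X=(1-\Theta)X,\qquad X_\imath=X/\breve X,\qquad \tilde\lambda=\tfrac12(\lambda-\Theta\lambda),\qquad \tilde X=\{\tilde\lambda:\lambda\in X\}=\tfrac12\breve X .\]
We denote the class of $\lambda$ in $X_\imath$ by $[\lambda]$. As $\tilde\mu=\mu$ for $\mu\in\breve X$, the pair $([\lambda],\tilde\lambda)$ determines $\lambda$. It is classical \cite{Sug62,Vus74} that $\breve X$ has the following basis, indexed by the $\tau$-orbits in $\I_\circ$:
\begin{equation}\label{eq:basis}
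\varpi_i=\omega_i+\omega_{\tau i}\ \text{ if }\tau i\neq i,\qquad \varpi_i=2\omega_i\ \text{ if }i\in\Ins,\qquad \varpi_i=\omega_i\ \text{ otherwise.}
\end{equation}

A \emph{parameter} consists of $c_i\in\F^\times$ and $s_i\in\F$ for $i\in\I_\circ$, subject to two conditions. First, $c_i=c_{\tau i}$ if $(\alpha_i,\Theta\alpha_i)=0$. Second, $s_i=0$ unless $i\in\Ins$ and $\alpha_i(j)$ is even for all $j\in\Ins$. The parameter is \emph{balanced} if $s_i=0$ and $c_i=c_{\tau i}$ for all $i$. Let $T_\bullet$ be Lusztig's operator $T''_{w_\bullet,+1}$, and put
\[B_i=F_i+c_iT_\bullet(E_{\tau i})K_i^{-1}+s_iK_i^{-1}\quad(i\in\I_\circ),\qquad B_j=F_j\quad(j\in\I_\bullet).\]
Let $\U_\bullet$ be generated by the $E_j,F_j,K_j^{\pm1}$ with $j\in\I_\bullet$. Let $\U^0_\Theta$ be generated by these $K_j^{\pm1}$ and the $K_iK_{\tau i}^{-1}$, $i\in\I_\circ$.

From now on, $J$ is a $\tau$-stable subset of $\I$ containing $\I_\bullet$. The algebra $\B_J$ is generated by $\U_\bullet$, $\U^0_\Theta$ and the $B_j$ with $j\in J$. It satisfies $\Delta(\B_J)\subset\B_J\otimes\U_J$ \cite{Let99,Kol14}. By \eqref{eq:basis}, $s_i\neq0$ implies $\alpha_i\in\breve X$. Hence $\B_J$ is graded by $X_\imath$, with $B_j$ of degree $-[\alpha_j]$.

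The \emph{quantum torus} is $A=\Hom(\tilde X,\F^\times)$, embedded in $\T$ by $a^\lambda=a^{\tilde\lambda}$. The $K_h$ with $\Theta h=-h$ are Zariski dense in $A$. Its coordinate ring $\F[\tilde X]$ has the basis $e^\xi$, $\xi\in\tilde X$, and the fraction field $\K$.

For $i\in\I_\circ$ put $J_i=\{i,\tau i\}\cup\I_\bullet$. The \emph{relative Weyl group} $W^\Sigma$ is generated by the involutions $r_i=w_{J_i}w_\bullet$. They commute with $\Theta$, and $r_i$ acts on $\tilde X$ as the orthogonal reflection in $\tilde\alpha_i=\tilde\alpha_{\tau i}$, see \cite[\S2]{DK19}. Let $m_i:\tilde X\to\Z$ take the value $2$ on $\varpi_i$ and vanish on the other elements of \eqref{eq:basis}. It is a positive multiple of $(\tilde\alpha_i,\cdot)$, so $m_i(r_i\xi)=-m_i(\xi)$. The restricted weights $\tilde\nu$ of $L_{J_i}(\lambda)$ lie in $\tilde\lambda-\Z_{\geq0}\tilde\alpha_i$ and run from $\tilde\lambda$ to $r_i\tilde\lambda$. In particular, $m_i(\tilde\lambda)\geq0$ for $J_i$-dominant $\lambda$.

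\subsection{Integrable modules}
\begin{defi}\label{def:int}
An \emph{integrable} $\B$-module is an $X_\imath$-graded subquotient of a finite dimensional weight module of $\U$. Homomorphisms over $\B_J$ or $\U_\bullet$ are required to preserve the grading.
\end{defi}

\begin{rem}\label{rem:grading}
If all $s_i$ vanish, the grading is no extra condition. By \eqref{eq:basis}, the class $[\nu]$ is determined by the action of $\U^0_\Theta$ and by the parities of $\nu(i)$, $i\in\Ins$. These parities are read off from the eigenvalues of $B_i$, see Section \ref{sec:ex}. So all $\B$-submodules and all $\B$-linear maps are graded.
\end{rem}

\begin{lem}\label{lem:gen}
A highest weight $\U_J$-module is generated over $\B_J$ by its highest weight vector. The module $L=L_J(\lambda)$ is also generated over $\B_J$ by $v_-$.
\end{lem}
\begin{proof}
The first claim follows by induction from
\begin{equation}\label{eq:tri}
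B_{j_1}\cdots B_{j_n}v_\lambda\in F_{j_1}\cdots F_{j_n}v_\lambda+\operatorname{span}\{F_{k_1}\cdots F_{k_l}v_\lambda: l<n\}.
\end{equation}
Let $L^d$ be spanned by the vectors $E_{j_1}\cdots E_{j_n}v_-$ with exactly $d$ indices in $\I_\circ$. We call $d$ the \emph{depth}. Each $L^d$ is a $\U_\bullet$-module, on which $T_\bullet^{\pm1}$ acts by an element of $\U_\bullet$. Therefore
\begin{equation}\label{eq:depth}
L^{d+1}=\sum_{k\in J\cap\I_\circ}\U_\bullet E_kL^d=\sum_{k\in J\cap\I_\circ}\U_\bullet T_\bullet(E_{\tau k})L^d .
\end{equation}
Since $B_kK_k=c_kT_\bullet(E_{\tau k})+s_k+F_kK_k$, the second claim follows by induction on $d$.
\end{proof}

The next lemma is a version of \cite[Prop.~4.6]{BW18} for arbitrary parameters.

\begin{lem}\label{lem:wp}
The algebra $\wp(\B_J)$ is the algebra $\B_J$ of another parameter, which does not depend on $J$. This parameter is balanced if the original one is.
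\end{lem}
\begin{proof}
The map $\wp$ preserves $\U_\bullet\U^0_\Theta$. For $i\in\Ins$, the element $\wp(B_i)$ is a multiple of the generator with parameters $(q_i^{-2}c_i^{-1},\,q_i^{-1}c_i^{-1}s_i)$.

Let $i\in\I_\circ\setminus\Ins$. The modules $\mathcal V_i^+=\ad(\U_\bullet)E_i$ and $\mathcal V_i^-=\ad(\U_\bullet)(F_iK_i)$ are simple, with highest weight vectors $T_\bullet(E_i)$ and $F_iK_i$ \cite[Lem.~3.5]{Kol14}. Hence $\mathcal V_i=\ad(\U_\bullet)(B_iK_i)$ is the graph of an isomorphism $\mathcal V_i^-\to\mathcal V_{\tau i}^+$, and each such graph arises from a unique $c_i$. Moreover, $\mathcal V_iK_i^{-1}\subset\B_{J_i}$.

We have $\wp(\ad(x)y)=\ad(S^{-1}\wp(x))\wp(y)$, where $S$ is the antipode. So $K_i^{-1}\wp(\mathcal V_i)K_i$ is the graph of an isomorphism $\mathcal V_{\tau i}^-\to\mathcal V_i^+$, and it defines a new value of $c_{\tau i}$. As $K_i^{-1}\in K_{\tau i}^{-1}\U^0_\Theta$, this identifies $\wp(\B_J)$. The construction commutes with $\tau$, so it preserves each equality $c_i=c_{\tau i}$.
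\end{proof}

The dual space of an integrable $\B$-module $V$ is thus an integrable $\wp(\B)$-module $V^\vee$. The contravariant form gives
\begin{equation}\label{eq:dual}
\Hom_{\B_J}(V,L_J(\lambda))\cong\Hom_{\wp(\B_J)}(L_J(\lambda),V^\vee).
\end{equation}

\section{Spherical functions and their leading coefficients}\label{sec:sph}
\subsection{Homomorphisms from simple modules}
Let $V$ be an integrable $\B$-module. For $\zeta\in X_\imath$, let $V^+_\zeta$ be the space of vectors of degree $\zeta$ killed by all $E_j$, $j\in\I_\bullet$. By Lemma \ref{lem:gen}, the map $p\mapsto p(v_\lambda)$ embeds $\Hom_{\B_J}(L_J(\lambda),V)$ in $V^+_{[\lambda]}$. We denote its image by $P^V_J(\lambda)$, and we put $P^V_J(\lambda)=0$ if $\lambda$ is not $J$-dominant. A vector or functional is \emph{invariant} if it has degree zero and transforms by the counit.

\begin{prop}\label{prop:P}
\begin{enumerate}[(i)]
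\item We have $P^V(\lambda)=\bigcap_{i\in\I_\circ}P^V_{J_i}(\lambda)$.
\item For $J$-dominant $\mu\in\breve X$, the module $L_J(\mu)$ has a nonzero invariant functional and a nonzero invariant vector. Both are unique up to scalars, and both have nonzero components in the highest and in the lowest weight.
\item For such $\mu$ we have $P^V_J(\lambda)\subset P^V_J(\lambda+\mu)$.
\item Each class $\zeta$ contains a weight $\lambda$ with $P^V(\lambda)=V^+_\zeta$.
\end{enumerate}
\end{prop}
\begin{proof}
If a set of monomials in the $F_j$ is a basis of $\U^-$, then the same monomials in the $B_j$ are a basis of $\B$ as a right $\U_\bullet^+\U^0_\Theta$-module \cite[Prop.~6.2]{Kol14}. With \eqref{eq:tri} this gives $M(\lambda)\cong\B\otimes_{\U_\bullet^+\U^0_\Theta}\F v_\lambda$. So each $y\in V^+_{[\lambda]}$ defines a $\B$-map $p_y:M(\lambda)\to V$ with $p_y(v_\lambda)=y$. Apply Lemma \ref{lem:gen} to $M_J(\lambda)\subset M(\lambda)$ and to the submodules generated by its singular vectors. For $J$-dominant $\lambda$ we obtain
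\begin{equation}\label{eq:P}
P^V_J(\lambda)=\{y\in V^+_{[\lambda]}:\ p_y(F_j^{\lambda(j)+1}v_\lambda)=0\text{ for all }j\in J\}.
\end{equation}
This proves (i).

For (ii) we check the conditions in \eqref{eq:P} for the trivial module. If $j\notin\Ins$, then $F_j^{\mu(j)+1}v_\mu$ has nonzero degree and is killed by $p_y$. If $j\in\Ins$, then $\mu(j)$ is even. It suffices to find a nonzero functional $\ell$ with $\ell B_j=s_j\ell$ on the $\U_{q_j}(\mathfrak{sl}_2)$-module of highest weight $\mu(j)$. For highest weight $2$, take
\[\ell(v_+)=1,\qquad \ell(F_jv_+)=s_j(1-q_j^{-2}),\qquad \ell(F_j^{(2)}v_+)=-c_j .\]
In general, restrict a tensor power of this functional. The remaining claims in (ii) follow from Lemma \ref{lem:gen} and \eqref{eq:dual}.

Let $\ell_\mu$ be the invariant functional with $\ell_\mu(v_\mu)=1$, and let $p:L_J(\lambda)\to V$ be a $\B_J$-map. By the coideal property, $\ell_\mu\otimes p$ is a $\B_J$-map on $L_J(\mu)\otimes L_J(\lambda)$. Its restriction to $L_J(\lambda+\mu)$ proves (iii).

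By (iii), the spaces $P^V(\lambda)$ with $\lambda\in\zeta$ form a directed family. Let $P$ be its largest member. Suppose first that $V$ is a $\U$-module, and let $y\in V^+_\zeta$ have weight $\nu$. Choose a dominant $\mu\in\breve X$ with $E_j^{\mu(j)+1}y=0$ for all $j\in\I$. By the defining relations of $L(\mu)^*$, the module $L(\mu)\otimes V$ has a singular vector of weight $\mu+\nu$ of the form $v_\mu\otimes y+\sum x_k\otimes y_k$, where the $y_k$ have weights greater than $\nu$. Applying $\ell_\mu\otimes1$ shows that $P$ contains $y$ up to vectors in $V^+_\zeta$ of greater weight. Descending induction on $\nu$ gives $P=V^+_\zeta$.

Now let $V=V_1/V_2$, with $V_1$ inside a $\U$-module $L$. Complete reducibility over $\U_\bullet$ lifts $y\in V^+_\zeta$ to $(V_1)^+_\zeta$. The lift equals $p(v_\lambda)$ for some $\B$-map $p:L(\lambda)\to L$. By Lemma \ref{lem:gen} the image of $p$ lies in $V_1$, so $y\in P$.
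\end{proof}

\subsection{Restriction to the quantum torus}
Let $\B'$ be a second coideal subalgebra for the same Satake diagram, with parameter $(c'_i,s'_i)$ and generators $B_i'$. Let $V'$ be an integrable $\B'$-module. The group $\T^\Theta=\Hom(X_\imath,\F^\times)\subset\T$ acts on $V$ and $V'$ through the gradings.

\begin{defi}[Spherical functions]
The space $\Sph_J$ consists of the linear maps $\Phi:\U_J\to\Hom_\F(V,V')$ whose entries are matrix coefficients of finite dimensional weight modules, and which satisfy
\[\Phi(b'xb)=b'\Phi(x)b\qquad\text{for }b'\in\B'_J\cup\T^\Theta,\quad x\in\U_J,\quad b\in\B_J\cup\T^\Theta .\]
If $V$ and $V'$ are trivial, $\Phi$ is called \emph{zonal}.
\end{defi}

The Peter--Weyl decomposition gives $\Sph_J=\bigoplus_\lambda\Sph_J(\lambda)$, where
\[\Sph_J(\lambda)=\Hom_{\B'_J}(L_J(\lambda),V')\otimes\Hom_{\B_J}(V,L_J(\lambda))\]
and $p\otimes\iota$ stands for $x\mapsto p\,x\,\iota$. Let $\ell$ be a $\B'_J$-invariant functional and $u$ a $\B_J$-invariant vector of a module. Then $\ell\otimes p$ and $u\otimes\iota$ are again homomorphisms. Hence $\Sph_J$ is a module over the zonal functions.

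Consider a nonzero zonal function of $L_{J_i}(\varpi_i)$, restricted to $A$. Its exponents lie in $\breve X$, so $m_i$ takes only the values $2,0,-2$ on them. By Proposition \ref{prop:P}(ii), the function is proportional to
\begin{equation}\label{eq:three}
e^{\varpi_i}+\delta_i'\,e^{(\varpi_i+r_i\varpi_i)/2}+\delta_i\,e^{r_i\varpi_i},\qquad\delta_i\neq0 .
\end{equation}
The weights $\varpi_i-r_i\varpi_i$, one for each $\tau$-orbit, are linearly independent. We can therefore fix a \emph{base point} $a_0\in A$ with $a_0^{\varpi_i-r_i\varpi_i}=\delta_i$ for all $i$. It does not depend on $V$ or $V'$. We define
\[(\Res\Phi)(a)=\Phi(a_0a),\qquad a\in A .\]
After this translation, the two outer coefficients in \eqref{eq:three} agree.

Let $H=\Hom_{\U_\bullet}(V,V')$. Simple graded $\U_\bullet$-modules are classified by the degree of their highest weight vector. So $H=\bigoplus_\zeta H_\zeta$ by isotypic components, with $H_\zeta\cong (V')^+_\zeta\otimes(V^\vee)^+_\zeta$. Put
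\begin{equation}\label{eq:HH}
\HH=\bigoplus_{\lambda\in X}H_{[\lambda]}\,e^{\tilde\lambda}\subset\F[\tilde X]\otimes H,\qquad H_J(\lambda)=P^{V'}_J(\lambda)\otimes P^{V^\vee}_J(\lambda)\subset H_{[\lambda]} .
\end{equation}
The $\F[\breve X]$-module $\HH$ is free of rank $N=\dim H$. Parts (i), (iii) and (iv) of Proposition \ref{prop:P} pass to tensor products, so they hold for the spaces $H_J(\lambda)\subset H_{[\lambda]}$.

Write $\xi\leq_J\xi'$ if $\xi'-\xi\in\sum_{k\in J}\Z_{\geq0}\tilde\alpha_k$.

\begin{lem}\label{lem:lead}
The map $\Res$ embeds $\Sph_J$ in $\HH$. All exponents in $\Res\Sph_J(\lambda)$ are $\leq_J\tilde\lambda$, and the coefficient of $e^{\tilde\lambda}$ gives an isomorphism $\Sph_J(\lambda)\to H_J(\lambda)$. If $\xi$ is a $\leq_J$-maximal exponent of $f\in\Res\Sph_J$, then its coefficient lies in $\bigoplus_{\tilde\lambda=\xi}H_J(\lambda)$.
\end{lem}
\begin{proof}
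The coefficient of $e^\xi$ in $\Res(p\otimes\iota)$ is $a_0^\xi\,p\,\pi_\xi\,\iota$, where $\pi_\xi$ projects onto the $\U_\bullet$-module $\bigoplus_{\tilde\nu=\xi}L_J(\lambda)_\nu$. Hence the restriction lies in $\HH$. For $\xi=\tilde\lambda$ this module is the simple module $\U_\bullet v_\lambda$, which gives the isomorphism.

Now let $\Phi=\sum\Phi_\lambda\neq0$. Distinct weights with the same $\tilde\lambda$ have distinct classes, so their leading coefficients cannot cancel. The maximal exponents of $\Res\Phi$ are therefore exactly the maximal elements of $\{\tilde\lambda:\Phi_\lambda\neq0\}$. Injectivity and the last claim follow.
\end{proof}

For injectivity, compare \cite{MS25}. The induction below has a counterpart for trace functions in \cite{Bal11}.

\begin{thm}\label{thm:red}
The map $\Res$ is injective, and $\Res\Sph=\bigcap_{i\in\I_\circ}\Res\Sph_{J_i}$.
\end{thm}
\begin{proof}
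Restricting a spherical function to $\U_{J_i}$ gives the inclusion $\subset$. Conversely, let $f\neq0$ lie in the intersection. Define a linear height function on $\tilde X$ by giving height one to each $\tilde\alpha_i$, $i\in\I_\circ$. Let $\xi$ be an exponent of $f$ of maximal height. By Lemma \ref{lem:lead} and Proposition \ref{prop:P}(i), its coefficient lies in
\[\bigoplus_{\tilde\lambda=\xi}\ \bigcap_{i}H_{J_i}(\lambda)=\bigoplus_{\tilde\lambda=\xi}H_\I(\lambda).\]
In particular $\xi=\tilde\lambda$ for a dominant $\lambda$, so its height is nonnegative. Subtracting elements of $\Res\Sph$ removes all terms of maximal height, and the result still lies in the intersection. Heights form a discrete set, so we reach $0$ in finitely many steps.
\end{proof}

\section{Relative Weyl group invariance}\label{sec:inv}
The group $W^\Sigma$ acts on $\K\otimes H$ through the first factor, $w(e^\xi h)=e^{w\xi}h$. In this section we twist this action and determine its invariants. Whenever $i\in\I_\circ$ is fixed, we abbreviate $J=J_i$, $r=r_i$ and $\varpi=\varpi_i$.

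\subsection{The dynamical action}
Fix $i$, and let $\mathcal Z=\F[\breve X]^{r}$. This ring is generated by $\psi=e^\varpi+e^{r\varpi}$ and the $e^{\pm\varpi_k}$ with $k\notin J$. The latter are restricted zonal functions of one-dimensional $\U_J$-modules. By \eqref{eq:three} and the choice of $a_0$, the element $\psi$ is a restricted zonal function as well. Hence $\Res\Sph_J$ is a $\mathcal Z$-module.

\begin{prop}\label{prop:free}
There are a basis $h_1,\dots,h_N$ of $H$ and functions $g_k\in\Res\Sph_J(\lambda_k)$ with leading terms $h_ke^{\tilde\lambda_k}$, such that $\Res\Sph_J=\bigoplus_k\mathcal Zg_k$. The $g_k$ form a $\K$-basis of $\K\otimes H$.
\end{prop}
\begin{proof}
Let $\lambda$ run through a class $\zeta$. By Proposition \ref{prop:P}, the space $H_J(\lambda)$ depends only on $m_i(\tilde\lambda)$ and increases with it. It is zero for negative values and equals $H_\zeta$ for large values. Choose a basis of each $H_\zeta$ adapted to this flag. For each basis vector $h_k\in H_\zeta$, choose $\lambda_k\in\zeta$ with $h_k\in H_J(\lambda_k)$ and $m_i(\tilde\lambda_k)$ minimal. Lemma \ref{lem:lead} provides $g_k$.

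If $h_k\in H_J(\lambda)$, then $\lambda=\lambda_k+n\varpi+\mu$ with $n\geq0$, $\mu\in\breve X$ and $m_i(\mu)=0$. The function $e^\mu\psi^ng_k$ has leading term $h_ke^{\tilde\lambda}$. By Lemma \ref{lem:lead} and induction on the largest value of $m_i$ on the exponents, the $g_k$ generate $\Res\Sph_J$. Their matrix in the basis $(h_k)$ is
\begin{equation}\label{eq:G}
G=G^+\cdot\operatorname{diag}(e^{\tilde\lambda_1},\dots,e^{\tilde\lambda_N}),
\end{equation}
where $G^+$ is a polynomial in $e^{-\tilde\alpha_i}$ with constant term $1$. So $\det G\neq0$.
\end{proof}

\begin{thm}\label{thm:inv}
There are unique $\Gamma_w\in\mathrm{GL}_\K(\K\otimes H)$, $w\in W^\Sigma$, with $f=\Gamma_w\,w(f)$ for all $f\in\Res\Sph$. The formula $w\star f=\Gamma_w\,w(f)$ defines an action of $W^\Sigma$ on $\K\otimes H$. Moreover, $\Gamma_{r_i}=G\,r_i(G)^{-1}$, and this is a rational function of $e^{\tilde\alpha_i}$.
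\end{thm}
\begin{proof}
Define $r_i\star f=G\,r_i(G)^{-1}r_i(f)$. This is an involution, and it fixes $\Res\Sph_{J_i}$ pointwise by Proposition \ref{prop:free}. By \eqref{eq:G} and $\tilde\lambda_k-r_i\tilde\lambda_k\in\Z\tilde\alpha_i$, the matrix $G\,r_i(G)^{-1}$ depends only on $e^{\tilde\alpha_i}$.

By Proposition \ref{prop:P}(iv), there are $N$ functions in the spaces $\Res\Sph(\lambda)$ whose leading coefficients form a basis of $H$. Their determinant has a nonzero leading term. Hence $\Res\Sph$ spans $\K\otimes H$ over $\K$. Consider a word in the $r_i$ that is trivial in $W^\Sigma$. The corresponding product of the operators $r_i\star$ is $\K$-linear and fixes $\Res\Sph$, so it is the identity. This gives the action. Uniqueness follows from the same spanning property.
\end{proof}

\subsection{Spherical functions of large weight}
Fix $i$. For $x\in\F^\times$, define $a_x\in A$ by $a_x^\xi=x^{m_i(\xi)}$. Write $f(x)=f(a_x)$, which is a Laurent polynomial in $x$. Let $\phi_n$ be the restricted zonal function of $L_J(n\varpi)$, normalized so that $x^{2n}\phi_n(x)$ has constant term $1$.

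The next lemma says that the lowest terms of a spherical function of large weight depend on $V$ and $V'$ only through the lowest coefficient. The limits in its proof are close to the graded Verma modules of \cite{Let04,Sch26}, but they are taken at the lowest weight.

\begin{lem}\label{lem:limit}
The polynomials $x^{2n}\phi_n(x)$ converge coefficientwise to a power series $\phi_\infty(x)$. Let $f\in\Res\Sph_J(\lambda)$, put $m=m_i(\tilde\lambda)$, and let $h$ be the constant term of $x^mf(x)$. Then there are $f_n\in\Res\Sph_J(\lambda+n\varpi)$ such that $x^{m+2n}f_n(x)$ has constant term $h$ and converges coefficientwise to $\phi_\infty(x)h$.
\end{lem}
\begin{proof}
Throughout, $k\in\{i,\tau i\}$, and convergence is meant in each fixed depth.

\emph{The modules.} Put $L_n=L_J(\lambda+n\varpi)$, with lowest weight $\nu_n$. Then $L_n=\U_J^+/\sum_{j\in J}\U_J^+E_j^{1-\nu_n(j)}$. Here $\nu_n(j)$ is independent of $n$ for $j\in\I_\bullet$, while $\nu_n(k)\to-\infty$. Let $\mathcal N(\lambda)$ be the quotient of $\U_J^+$ by the relations with $j\in\I_\bullet$ only. For fixed $d$ and large $n$ we have $L_n^d=\mathcal N(\lambda)^d$.

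Under this identification, $\U_\bullet$ and $E_k$ act independently of $n$. Since $|q|>1$, the operator $K_k$ tends to $0$. The operator $F_kK_k$ converges, because $[F_k,\U_J^+]\subset\U_J^+K_k+\U_J^+K_k^{-1}$. By $(E_jy,y')=(y,q_jK_jF_jy')$ and induction on the weight, the forms converge. The canonical basis of $\U^+_J$ gives a basis of $\mathcal N(\lambda)^d$ in which all the Gram matrices are $\equiv1$. So the limit form is nondegenerate.

\emph{The zonal functions.} Let $\ell_n$ be the $\B'_J$-invariant functional on $L_J(n\varpi)$ with $\ell_n(v_-)=1$. It is $\U_\bullet$-invariant and satisfies
\[c'_k\,\ell_n(T_\bullet(E_{\tau k})y)=\ell_n\big((s'_kK_k-s'_k-F_kK_k)y\big).\]
By \eqref{eq:depth} and induction on the depth, $\ell_n$ converges. Let $u_n$ be the $\B_J$-invariant vector with lowest component $v_-$. The same argument applies to the $\wp(\B_J)$-invariant functional $(u_n,\cdot)$. As the limit form is nondegenerate, $u_n$ converges. This proves the first claim.

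\emph{The Cartan projection.} Let $L=L_J(\lambda)$, and let $\gamma_n:L_n\to L_J(n\varpi)\otimes L$ be the embedding with $v_-\mapsto v_-\otimes v_-$. It preserves the forms, and $\Pi_n=\gamma_n\gamma_n^*$ is the $\U_J$-linear projection onto its image. On the tensor product, $\Delta(E_k)$ tends to $E_k\otimes1$. Hence $\gamma_n$ converges to a form preserving map
\[\gamma:\mathcal N(\lambda)\to\mathcal N(0)\otimes L^0 .\]
We claim that $\gamma$ is onto. Its image is stable under $E_k\otimes1$ and under $\U_\bullet$. Consider the space of $y\in\mathcal N(0)$ such that $y\otimes L^0$ lies in the image. It contains $v_-$ and is stable under $E_k$. It is also stable under $K_j$ and $E_j$ for $j\in\I_\bullet$, because $E_jy\otimes y'=E_j(y\otimes y')-K_jy\otimes E_jy'$. So it is all of $\mathcal N(0)$, which proves the claim. It follows that $\Pi_n$ converges to $\gamma\gamma^*=1\otimes\pi$, where $\pi$ is the projection of $L$ onto $L^0$.

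By linearity we may assume $f=\Res(p\otimes\iota)$, so that $h=a_0^{r\tilde\lambda}\,p\,\pi\,\iota$. Put
\[f_n(a)=a_0^{-nr\varpi}\,(\ell_n\otimes p)\,a_0a\,\Pi_n\,(u_n\otimes\iota).\]
The projection $\Pi_n$ is the identity in depth zero, so $x^{m+2n}f_n(x)$ has constant term $h$. Each further coefficient involves a single depth. Replacing $\Pi_n$ by $1\otimes\pi$ turns $x^{m+2n}f_n(x)$ into $x^{2n}\phi_n(x)h$. Since $\ell_n$, $u_n$ and $\Pi_n$ converge, the lemma follows.
\end{proof}

\subsection{The image for balanced parameters}
In this subsection both parameters are balanced. We first compute the zonal functions at $q=\infty$.

\begin{lem}\label{lem:middle}
Let $u=u_++u_0+u_-$ be a nonzero $\B_J$-invariant vector of $L_J(\varpi)$, decomposed according to the three weights in \eqref{eq:three}. Then $\|u_0\|^2<\|u_+\|\,\|u_-\|$.
\end{lem}
\begin{proof}
Put $\beta=2\tilde\alpha_i$. Since $s_i=0$, the algebra $\B_J$ is graded by $X/\Z\beta$. By uniqueness of $u$, its weights lie in $\varpi+\Z\beta$. In the rank one types $\mathsf{AI}_1$, $\mathsf{AII}_3$, $\mathsf{AIII}_{11}$, $\mathsf{BII}$ and $\mathsf{DII}$ we have $\varpi-r\varpi=\beta$, and so $u_0=0$.

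The remaining types are $\mathsf{AIV}$, $\mathsf{CII}$ and $\mathsf{FII}$. We restrict weights to the connected component of $J$ containing $i$. Then $\varpi=\beta$ is the dominant short root, $\alpha_i$ is short, and $\beta(k)=1$ for $k\in\{i,\tau i\}$. The nonzero weights of $L_J(\varpi)$ are the short roots, each with multiplicity one. The vectors $u_+,u_0,u_-$ have weights $\beta,0,-\beta$. They are $\U_\bullet$-invariant, hence fixed by $T_\bullet$. Therefore $B_ku=0$ reads
\[F_ku_+=-c_i\,T_\bullet(E_{\tau k}u_0),\qquad F_ku_0=-c_iq_i\,T_\bullet(E_{\tau k}u_-).\]
The vectors $E_{\tau k}u_0$ and $E_{\tau k}u_-$ are lowest weight vectors for $\U_\bullet$. On such vectors $T_\bullet$ acts by a product of maximal divided powers of the $E_j$ \cite[5.2.2]{Lus}. So \eqref{eq:extremal} gives, for both values of $k$,
\[\|u_+\|=|c_i|\,\|E_ku_0\|,\qquad\|F_ku_0\|=|c_iq_i|\,\|u_-\| .\]
Since $K_ku_0=u_0$, contravariance gives $(E_ku_0,E_ku_0)=(F_ku_0,F_ku_0)$. Hence
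\[\|E_ku_0\|^2=\|E_ku_0\|\,\|F_ku_0\|=|q_i|\,\|u_+\|\,\|u_-\| .\]
For a short simple root $\alpha_j$, let $y_j$ be the canonical basis vector of weight $\alpha_j$. As $E_jy_j=0$, the Kashiwara operator maps $y_j$ to $F_jy_j$. Thus the $F_jy_j$ span the unit ball of the zero weight space. By \eqref{eq:norm},
\[\|u_0\|=\max_j|(u_0,F_jy_j)|=|q_i|^{-1}\max_j\|E_ju_0\| .\]
Only $j\in\{i,\tau i\}$ contribute. We conclude that $\|u_0\|^2=|q_i|^{-1}\|u_+\|\,\|u_-\|$.
\end{proof}

\begin{prop}\label{prop:zonal}
We have $\phi_n(x)\equiv\sum_{k=0}^nx^{2n-4k}$, and hence $(1-x^4)\phi_\infty(x)\equiv1$.
\end{prop}
\begin{proof}
Let $u,u'\in L_J(\varpi)$ be nonzero invariant vectors for $\B_J$ and $\wp(\B'_J)$. By Lemma \ref{lem:wp}, the inequality of Lemma \ref{lem:middle} holds for both. It is unchanged by scalars and by the action of $A$, because the middle weight is the average of the outer ones.

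Choose $t\in A$ and a multiple $y$ of $tu$ whose outer components are $v_+$ and $v_-$. Let $y'$ be the multiple of $a_0t^{-1}u'$ with highest component $v_+$. The function $(y',a_xy)$ is proportional to $\phi_1(x)$, whose outer coefficients agree. So the lowest component of $y'$ is $v_-$. The inequality now gives $y\equiv y'\equiv v_++v_-$.

Tensor powers of invariant vectors are invariant, so $\phi_n(x)=(y'^{\otimes n},a_x\Pi\,y^{\otimes n})$. The first congruence follows from Lemma \ref{lem:crystal}. The second follows by passing to the limit, since the open unit disc is closed.
\end{proof}

To locate zeros, coefficientwise convergence is not enough. We strengthen it by means of a recurrence, as in the construction of Jost functions for orthogonal polynomials \cite{GC80}. Let $D=\det G^+$, see \eqref{eq:G}.

\begin{prop}\label{prop:zeros}
If $a\in A$ and $|a^{\tilde\alpha_i}|\leq1$, then $D(a)\neq0$.
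\end{prop}
\begin{proof}
The value $D(a)$ depends only on $a^{\tilde\alpha_i}$, and $m_i(\tilde\alpha_i)>0$. So we may take $a=a_x$ with $0<|x|\leq1$. By Proposition \ref{prop:free}, it suffices to show that the values at $a_x$ of the functions in $\Res\Sph_J$ span $H$.

For $m\in\Z$, let $H^m$ be the sum of the $H_{[\lambda]}$ with $m_i(\tilde\lambda)=m$. It depends only on the parity of $m$, and $H=H^0\oplus H^1$. Let $\mathcal E^m$ be spanned by the Laurent polynomials $f(x)$ with $f\in\Res\Sph_J(\lambda)$ and $m_i(\tilde\lambda)=m$. Two such weights in the same class contribute the same polynomials. By Lemma \ref{lem:lead} and Proposition \ref{prop:P}, we have $\dim\mathcal E^m=\dim H^m$ for large $m$.

The part of depth zero of $L_J(\lambda)$ is a simple $\U_\bullet$-module of highest weight $r\lambda$. By Lemma \ref{lem:gen} and \eqref{eq:dual}, the lowest coefficient embeds $\Sph_J(\lambda)$ in $H_{[r\lambda]}$. Since $r$ permutes the classes, the coefficient of $x^{-m}$ is an isomorphism $\mathcal E^m\to H^m$ for large $m$. Write its inverse as $h\mapsto x^{-m}Q_m(x)h$. Then $Q_m$ is a polynomial with coefficients in $\Hom(H^m,H)$, and its constant term is the inclusion $1_m$. By Lemma \ref{lem:limit}, $Q_m$ converges coefficientwise to $\phi_\infty1_m$ along each parity class.

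The summands of $L_J(\varpi)\otimes L_J(\lambda)$ have highest weights $\lambda+\nu$ with $\nu$ a weight of $L_J(\varpi)$. Hence $(x^2+x^{-2})\mathcal E^m\subset\sum_{|k|\leq2}\mathcal E^{m+k}$. It follows that
\begin{equation}\label{eq:rec}
Q_{m+2}-(1+x^4)Q_m+x^4Q_{m-2}=\sum_{k=1}^4x^k\,Q_{m+2-k}\,\varepsilon_{m,k}
\end{equation}
for linear maps $\varepsilon_{m,k}:H^m\to H^{m-k}$. There is no term with $k=0$, because the left side has no constant term. The left side tends to $0$ coefficientwise. Comparing the coefficients of $x,x^2,x^3,x^4$ in turn gives $\varepsilon_{m,k}\to0$.

Give $H$ the maximum norm in a basis adapted to $H^0\oplus H^1$. For a polynomial $Q$, let $\|Q\|$ be the largest operator norm of a coefficient. For large $m$, \eqref{eq:rec} and the ultrametric inequality give
\[\|Q_{m+2}\|\leq\max\{\|Q_{m+1}\|,\|Q_m\|,\|Q_{m-1}\|,\|Q_{m-2}\|\}.\]
So the $Q_m$ are bounded, and \eqref{eq:rec} tends to $0$ in norm.

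Put $S_m=Q_{m+2}-x^4Q_m$. The left side of \eqref{eq:rec} is $S_m-S_{m-2}$. By the ultrametric inequality, the $S_m$ form a Cauchy sequence in each parity class. They therefore converge to $(1-x^4)\phi_\infty1_m$ uniformly in all coefficients. Proposition \ref{prop:zonal} gives $\|S_m-1_m\|<1$ for large $m$.

For $0<|x|\leq1$, the map $S_m(x)\oplus S_{m+1}(x):H\to H$ thus has distance less than $1$ from the identity, so it is invertible. Its image lies in the span of the values of $\Res\Sph_J$ at $a_x$.
\end{proof}

\begin{thm}\label{thm:main}
For balanced parameters, $\Res$ is an isomorphism from $\Sph$ onto the space of $\star$-invariant elements of $\HH$.
\end{thm}
\begin{proof}
By Theorems \ref{thm:red} and \ref{thm:inv}, it remains to show that each $f\in\HH$ with $r_i\star f=f$ lies in $\Res\Sph_{J_i}$.

The elements $h_ke^{\tilde\lambda_k}$ form an $\F[\breve X]$-basis of $\HH$. In this basis the matrix of the $g_k$ is conjugate to $G^+$, so its determinant is $D$. Thus $D\in\F[\breve X]$, and Cramer's rule gives $f=\sum y_kg_k$ with $Dy_k\in\F[\breve X]$. Invariance of $f$ means $r(y_k)=y_k$. Hence also $r(D)y_k\in\F[\breve X]$.

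By Proposition \ref{prop:zeros}, the zeros of $D$ satisfy $|a^{\tilde\alpha_i}|>1$, and those of $r(D)$ satisfy $|a^{\tilde\alpha_i}|<1$. By the Nullstellensatz, $D$ and $r(D)$ generate the unit ideal of $\F[\breve X]$. Therefore $y_k\in\F[\breve X]^r=\mathcal Z$, and $f\in\Res\Sph_{J_i}$.
\end{proof}

\subsection{Examples}\label{sec:ex}
The parameters are arbitrary again. We fix $i$ and write $q$ for $q_i$. For $n\in\Z$ and $\eta\in\F^\times$, put
\[R_n(\eta;z)=\prod_{k=1}^{|n|}\frac{z+q^{2k-1}\eta^{\operatorname{sgn}n}}{1+q^{2k-1}\eta^{\operatorname{sgn}n}z}.\]
The scalar spherical functions used below are known, see \cite{Koe96,Ros00,Mee25,Sch26}. We recompute them in our normalization.

Let $i\in\Ins$ and $z=e^{\alpha_i}$. Put $\{\sigma\}=(\sigma-\sigma^{-1})/(q-q^{-1})$. Write $qc_i=\kappa^2$ and $s_i=\kappa\{\sigma\}$, and define $\kappa',\sigma'$ in the same way for $\B'$. In the two-dimensional module $L$ of $\U_q(\mathfrak{sl}_2)$, for $\varepsilon=\pm1$, the vector and the functional
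\[v_++\varepsilon\kappa^{-1}\sigma^\varepsilon v_-,\qquad v_+^*+\varepsilon\kappa\sigma^\varepsilon v_-^*\]
have $B_i$-eigenvalue $\kappa\{q^\varepsilon\sigma\}$. Furthermore,
\[\Delta(B_i)=B_i\otimes K_i^{-1}+1\otimes(F_i+c_iE_iK_i^{-1}).\]
So tensoring on the left with an eigenvector replaces $s_i$ by its eigenvalue. Each sequence of $n$ signs with sum $l$ thus gives a product eigenvector in $L^{\otimes n}$, with eigenvalue $\kappa\{q^l\sigma\}$. If $s_i=0$, we take $\sigma=1$. Then these vectors form a basis and the eigenvalue determines $l$, as used in Remark \ref{rem:grading}.

Pair such a vector with a product eigenfunctional of $B_i'$. The signs $(+,-)$ on both sides give a zonal function, from which we read off $\delta_i=(\kappa'/q\kappa)^2$. Choose the sign of $\kappa'$ so that $a_0^{\alpha_i}=\kappa'/q\kappa$. Then a step $(\varepsilon,\varepsilon')$ from the partial sums $(l,l')$ multiplies the restricted function by a constant times
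\begin{equation}\label{eq:step}
z^{1/2}+q\,\varepsilon\varepsilon'(q^l\sigma)^{\varepsilon}(q^{l'}\sigma')^{\varepsilon'}z^{-1/2}.
\end{equation}

\begin{prop}\label{prop:split}
Let $i\in\Ins$, and let $l,l'$ be integers of equal parity. Let $y\in V$ be an eigenvector of $B_i$ with eigenvalue $\kappa\{q^l\sigma\}$, lying in the degrees $[\nu]$ with $\nu(i)-l$ even. Let $y'$ be an eigenfunctional of $B_i'$ on $V'$ with eigenvalue $\kappa'\{q^{l'}\sigma'\}$. Then for $h\in H$,
\[y'\big((\Gamma_{r_i}h)y\big)=R_{(l+l')/2}(\sigma\sigma';z)\;R_{(l-l')/2}(-\sigma/\sigma';z)\;y'(hy).\]
\end{prop}
\begin{proof}
We reach $(l,l')$ from $(0,0)$ by $|l+l'|/2$ steps with equal signs and $|l-l'|/2$ steps with opposite signs. By \eqref{eq:step}, this gives a nonzero spherical function $g$ for $\mathfrak{sl}_2$ such that $g/r(g)$ is the stated product. By Theorem \ref{thm:inv} for $\mathfrak{sl}_2$, all spherical functions for these two characters transform by the same factor.

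For $f\in\Res\Sph_J(\lambda)$, the function $y'(fy)$ is such a function times an $r$-invariant monomial. The formula therefore holds with $r(f)$ in place of $h$. These elements span $\K\otimes H$.
\end{proof}

\begin{ex}[Split pairs]
If $\Ins=\I$ and the parameters are balanced, Proposition \ref{prop:split} determines every $\Gamma_{r_i}=\Gamma_i(e^{\alpha_i})$. Theorem \ref{thm:main} then describes the image by explicit equations. For two nodes joined by a simple edge, Theorem \ref{thm:inv} gives the Yang--Baxter equation
\[\Gamma_1(z)\,\Gamma_2(zz')\,\Gamma_1(z')=\Gamma_2(z')\,\Gamma_1(zz')\,\Gamma_2(z)\]
on $H$, for any two integrable modules.
\end{ex}

\begin{ex}[Characters]\label{ex:char}
Let $V$ and $V'$ be one-dimensional, of the same degree $\zeta$. Nodes in $\Ins$ are covered by Proposition \ref{prop:split}. At all other nodes $B_i$ and $B_i'$ act by zero, because their degree is nonzero.

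Suppose that $i$ has type $\mathsf{AIV}$, with nodes $i=1,\dots,n=\tau i$, and let $K_1K_n^{-1}$ act by $q^l$. In the vector representation,
\[e_1-c_1^{-1}e_{n+1}\qquad\text{and}\qquad e_1^*+(-q)^{1-n}c'_ne_{n+1}^*\]
transform by the characters with $l=1$. Applying $\tau$ gives $l=-1$. Tensoring on the left with a vector of type $l$ replaces $(c_1,c_n)$ by $(q^{-l}c_1,q^lc_n)$, and likewise for $\B'$. Put $z=e^{2\tilde\alpha_i}$ and
\[\eta_+=(-q)^{-n}c'_nc_1^{-1}a_0^{-2\tilde\alpha_i},\qquad\eta_-=(-q)^{-n}c'_1c_n^{-1}a_0^{-2\tilde\alpha_i}.\]
Up to an $r$-invariant monomial, a step from $l$ to $l\pm1$ contributes the factor $z^{1/2}+q^{1\pm2l}\eta_\pm z^{-1/2}$. One step up and one step down show that the condition on $a_0$ is $\eta_+\eta_-=1$. Taking $|l|$ steps in one direction gives $\Gamma_{r_i}=R_l(\eta_+;z)$.

In the remaining types, $\zeta$ contains a weight $\lambda$ with $\lambda(j)=0$ for all $j\in J$. This follows from \eqref{eq:basis}. In type $\mathsf{AIII}_{11}$ one also uses that $[B_i,B_{\tau i}]$ is a nonzero multiple of $K_iK_{\tau i}^{-1}-K_i^{-1}K_{\tau i}$. The $r$-invariant monomial $e^{\tilde\lambda}$ then lies in $\Res\Sph_J$, so $\Gamma_{r_i}=1$.
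\end{ex}

\subsection{A comparison with Meereboer's invariance}
Let $\B$ be balanced, let $V$ be given by a character $\chi$, and let $(\B',V')$ be the pair $(\B^\chi,\chi')$ of \cite[\S5.2]{Mee24}. The character $\chi'$ kills all $B_i'$, so by Lemma \ref{lem:gen} a functional of type $\chi'$ on $L(\lambda)$ is homogeneous. With Remark \ref{rem:grading}, this shows that the $(\chi',\chi)$-spherical functions of \cite{Mee24} are spherical in our sense.

For $i\in\Ins$, write $\chi(B_i)=\kappa\{q^l\}$. The parameter of $\B^\chi$ has $\kappa'=q\kappa$ and $\sigma'=q^{-l}$, while $\sigma=1$ and $l'=l$. In type $\mathsf{AIV}$ it has $c'_1=(-q)^nq^lc_1$ and $c'_n=(-q)^nq^{-l}c_1$. In both cases $\delta_i=1$, and with $a_0=1$ we find
\[\Gamma_{r_i}=R_l(q^{-l};z)=1 .\]
In the remaining types, $\delta_i=1$ is Letzter's zonal invariance, see \cite[\S5.3]{Mee24}, and $\Gamma_{r_i}=1$ by Example \ref{ex:char}. So $a_0=1$ is a base point and $\star$ is the ordinary action. For these pairs, Theorem \ref{thm:inv} is the main theorem of \cite{Mee24}.

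If instead we keep $\B'=\B$ and $V'=V$, the action is given by the products above. Theorem \ref{thm:main} then identifies the $\chi$-spherical functions with all of its invariants in $\HH$.

\begin{rem}\label{rem:sharp}
Take $\mathfrak g=\mathfrak{sl}_2$ and characters with $l=l'=2$, where $\sigma=1$. The constant function $1$ lies in $\HH$. It is not a restriction by Lemma \ref{lem:lead}, because $V$ is nontrivial. For $\sigma'=q^{-2}$ it is invariant, so Theorem \ref{thm:main} does not extend to all parameters. For balanced parameters we have
\[\Gamma_r=\frac{(z+q)(z+q^3)}{(1+qz)(1+q^3z)},\]
and invariance forces divisibility by $(z+q)(z+q^3)$. At $q=1$ this operator becomes $1$, and divisibility by $(z+1)^2$ has to be imposed separately.
\end{rem}

\end{document}
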